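\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bd}{\partial}
\newcommand{\un}{\underline}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Equivariant Moore spaces as retracts of joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} Primary: 57S17; Secondary: 20C20.}


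\begin{abstract}
Let $G$ be a finite $p$-group and $k$ a field of characteristic $p$. Yal\c c\i n proved that if all fixed point sets of a finite $G$-CW-complex $X$ are Moore spaces over $k$, then the reduced homology of $X$ is an endo-permutation $kG$-module generated by relative syzygies. We give a short proof by linear algebra. After some pairs of orbits of cells are cancelled, the chain complex of $X$ is, up to a shift, a retract of the chain complex of a join of finite $G$-sets. The homology of $X$ is therefore a direct summand of a tensor product of relative syzygies. The proof uses neither relative projectivity nor the Brauer construction.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A Moore space has at most one nonzero reduced homology group. When a finite group acts on the space, this homology group becomes a module, and Steenrod asked which modules arise in this way. Carlsson \cite{Carlsson} showed that not all of them do. Yal\c c\i n \cite{Yalcin} found that the possibilities are very restricted when a $p$-group acts on a finite complex and the fixed point sets are Moore spaces as well. The purpose of this paper is to give an elementary proof of his theorem.

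Throughout, $G$ is a finite $p$-group and $k$ is a field of characteristic $p$. Modules are finite-dimensional and tensor products are taken over $k$.

\begin{definition}[{\cite[Definition 1.1]{Yalcin}}]
Let $\un n$ be an integer-valued function on the conjugacy classes of subgroups of $G$. An \emph{$\un n$-Moore $G$-space over $k$} is a $G$-CW-complex $X$ such that $\widetilde H_i(X^H;k)=0$ whenever $H\leq G$ and $i\neq \un n(H)$.
\end{definition}

A fixed point set may be acyclic. It may also be empty, in which case its reduced homology is $k$ in degree $-1$.

A $kG$-module $M$ is an \emph{endo-permutation module} if $\End_k(M)$ has a $G$-stable basis. The basic examples are the \emph{relative syzygies} $\Delta(V)$. Here $V$ is a non-empty finite $G$-set and $\Delta(V)$ is the kernel of the augmentation $\varepsilon\colon kV\to k$.

\begin{theorem}[{Yal\c c\i n \cite[Theorem 1.2]{Yalcin}}]\label{thm:main}
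Let $X$ be a finite $\un n$-Moore $G$-space over $k$, and put $n=\un n(1)$. Then $\widetilde H_n(X;k)$ is an endo-permutation $kG$-module generated by relative syzygies.
\end{theorem}

The terminology is recalled in Section \ref{sect:Dade}. We deduce Theorem \ref{thm:main} from the following sharper statement, which places no condition on $X^G$ beyond the Moore condition.

\begin{theorem}\label{thm:summand}
Let $X$ and $n$ be as in Theorem \ref{thm:main}. There are non-empty finite $G$-sets $V_0,\dots,V_N$, each with an even number of $G$-fixed points, such that $\widetilde H_n(X;k)$ is isomorphic to a direct summand of $\Delta(V_0)\otimes\cdots\otimes\Delta(V_N)$.
\end{theorem}

The reason for this can be seen in a special case. Suppose that $X$ is an $n$-dimensional simplicial complex, that the stabilizer of each simplex fixes it pointwise, and that each $X^H$ has reduced homology only in its top dimension. Let $X_i$ be the $G$-set of $i$-simplices. The barycentric subdivision of $X$ is a subcomplex of the join $X_0*\cdots*X_n$, and the $H$-fixed set of this join has the same dimension as $X^H$. Hence nothing obstructs an equivariant retraction of the chains of the join onto the chains of the subdivision. The top homology of the join is $\Delta(X_0)\otimes\cdots\otimes\Delta(X_n)$.

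For a general $X$, we first cancel orbits of cells until every orbit sum is a cycle. This alone removes all cells that lie above the homology of the fixed point sets (Proposition \ref{pro:cancel}). We then embed what remains in a join by an explicit formula, and retract (Proposition \ref{pro:retract}). Apart from linear algebra, the proof of Theorem \ref{thm:main} needs only the Krull--Schmidt theorem and the fact that a $p$-group fixes a nonzero vector in every nonzero $kG$-module.

We know of two earlier routes to Theorem \ref{thm:main}. The proof in \cite{Yalcin} joins $X$ with a representation sphere to make $\un n$ strictly monotone. It then shortens the chain complex over the orbit category by the method of Hambleton, Pamuk and Yal\c c\i n \cite[\S 8]{HPY}, and applies Bouc's lemma on relative Heller shifts \cite[Lemma 3.2.8]{Bouc-Tensor} in each degree. Gelvin and Yal\c c\i n \cite{Gelvin-Yalcin} prove related results for arbitrary finite groups.

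The second route, and the shortest one known to us, is to apply Miller's results on endosplit $p$-permutation resolutions to the chain complex $\bC$ of $X$; see \cite[Theorem 1.4]{Miller-Rel}, \cite[\S\S 2--3]{Miller-Class} and \cite[\S 3]{Miller-Endosplit}. One splits $\bC\otimes\bC^*$ using the Brauer construction, its compatibility with tensor products and duals, and the theorem that Brauer quotients detect split injections of $p$-permutation modules (\cite[Proposition 5.8.11]{Linckelmann}; see also \cite{Bouc-Res}). M\"obius inversion then produces a tensor product of two-term complexes and their duals to compare with $\bC$. Miller's results apply to more general complexes than ours, and he also obtains a direct summand statement, with duals among the factors. For Moore $G$-spaces, our argument dispenses with these tools and gives both halves of the theorem from a single retraction.

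Several of our ingredients are familiar. The idea of first passing to a tight complex is taken from \cite{Yalcin}, which builds on \cite{HPY, HY-HomRep}. The cancellation is ordinary Gaussian elimination, and Miller likewise discards contractible summands. The count modulo $p$ that drives it is the one behind Smith theory and the Brauer construction. Lemma \ref{lem:extend} is the chain-level form of equivariant obstruction theory \cite{Bredon}. What we believe to be new is the retraction from a join, together with the use of orbit sums to reach a tight complex with no hypothesis on $\un n$.

The paper is organized as follows. Section \ref{sect:Dade} fixes terminology and, for completeness, reproves Alperin's result on relative syzygies. The cancellation is carried out in Section \ref{sect:Tight} and the retraction in Section \ref{sect:Proof}, where both theorems are proved. Section \ref{sect:Class} is a supplement, in which we read off Yal\c c\i n's formula for the class of the homology in the Dade group.

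\section{Preliminaries on the Dade group}\label{sect:Dade}

We use the standard terminology of \cite{Dade} and \cite[\S 12.2]{Bouc-Book}. An endo-permutation module $M$ is \emph{capped} if $k$ is a direct summand of $\End_k(M)$. This holds whenever $M$ has a $kG$-endomorphism $e$ with nonzero trace, since the composite of $k\to\End_k(M)$, $1\mapsto e$, with the trace is then nonzero. Endo-permutation modules $M$ and $T$ are \emph{compatible} if $\Hom_k(T,M)$ is a permutation module.

Tensor products of capped endo-permutation modules are again such modules, because $\End_k(M\otimes T)\cong\End_k(M)\otimes\End_k(T)$. Their compatibility classes form the \emph{Dade group} $D(G)$, with $[M]+[T]=[M\otimes T]$. For a finite $G$-set $V$, one puts $\Omega_V=[\Delta(V)]$ if $V\neq\emptyset$ and $|V^G|\neq1$, and $\Omega_V=0$ otherwise. These elements generate a subgroup $D^\Omega(G)$.

An endo-permutation module $M$ is \emph{generated by relative syzygies} if it is compatible with a capped module whose class lies in $D^\Omega(G)$. When $M$ is capped, this says exactly that $[M]\in D^\Omega(G)$. The wording also covers modules that are not capped, which have no class in $D(G)$.

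\begin{lemma}\label{lem:socle}
If $O$ is a transitive $G$-set, then every nonzero submodule of $kO$ contains the sum of the elements of $O$. Direct summands of permutation $kG$-modules are permutation modules.
\end{lemma}

\begin{proof}
A nonzero submodule contains a nonzero fixed vector, and the fixed vectors of $kO$ are the multiples of this sum. In particular $kO$ is indecomposable, so the second statement follows from the Krull--Schmidt theorem.
\end{proof}

The next lemma is already presupposed by the definition of $D^\Omega(G)$.

\begin{lemma}[Alperin \cite{Alperin}]\label{lem:Alperin}
For a non-empty finite $G$-set $V$, the module $\Delta(V)$ is an endo-permutation module. It is capped if $|V^G|\neq1$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the sum of the elements of $V$, and let $q\colon kV\to F=kV/k\sigma$ be the quotient map. Then $F\cong\Delta(V)^*$, so $\End_k(\Delta(V))$ is the kernel of $\pi=\varepsilon\otimes1\colon kV\otimes F\to F$. The elements $v\otimes q(w)$ with $v\neq w$ in $V$ form a $G$-stable basis of $kV\otimes F$. Define $kG$-maps on bases by $\alpha(v\otimes q(w))=w$ and $\beta(v)=v\otimes q(v)$, so that $q\alpha=\pi$ and $\pi\beta=q$. The map
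$$\ker\pi\longrightarrow(kV\otimes F)\oplus k\sigma,\qquad x\mapsto(x,\alpha x),$$
has the left inverse $(x,t)\mapsto x-\beta(\alpha x-t)$. By Lemma \ref{lem:socle}, $\ker\pi$ is a permutation module.

If $V^G=\emptyset$, the identity of $\Delta(V)$ has trace $|V|-1=-1$ in $k$. If $v$ and $w$ are distinct fixed points, the endomorphism $\sum_u x_uu\mapsto x_v(v-w)$ has trace $1$.
\end{proof}

\section{Tight complexes}\label{sect:Tight}

\begin{definition}
A \emph{cell complex} is a chain complex $\bC$ of $kG$-modules, zero in degrees below $-1$, with a finite $G$-stable homogeneous basis whose elements are called \emph{cells}. We require that, for every $H\leq G$, the span $\bC[H]$ of the cells fixed by $H$ is a subcomplex.

We write $\dim\bC[H]$ for the least integer $d\geq-1$ such that $\bC[H]$ vanishes in degrees above $d$. The complex $\bC$ is \emph{tight} if $H_i(\bC[H])=0$ for all $H\leq G$ and all $i<\dim\bC[H]$.
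\end{definition}

These are the finite free complexes over the orbit category, written in a basis (see \cite{HY-Acyclic}), but we shall not need that description. The condition on $\bC[H]$ says that every cell occurring in $\bd y$ is fixed by the stabilizer $G_y$. We denote by $\langle z,b\rangle$ the coefficient of the cell $b$ in a chain $z$.

\begin{example}\label{ex:space}
Let $X$ be a finite $G$-CW-complex, and orient its cells compatibly with the action. The augmented cellular chain complex of $X$ is a cell complex $\bC$, with one cell in degree $-1$, and $H_*(\bC[H])=\widetilde H_*(X^H;k)$.
\end{example}

\begin{proposition}\label{pro:cancel}
For every cell complex $\bC$ there is a cell complex $\bD$, whose cells form a graded $G$-subset of the cells of $\bC$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a chain map $\bC\to\bD$ of $kG$-modules which induces isomorphisms $H_*(\bC[H])\cong H_*(\bD[H])$ for all $H\leq G$.
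\item For every orbit $O$ of cells of $\bD$ and every $H\leq G$, the sum of the cells in $O^H$ is a cycle.
\end{enumerate}
In particular, every nonzero $\bD[H]$ has nonzero homology in its top degree. If each $\bC[H]$ has homology in at most one degree, then $\bD$ is tight.
\end{proposition}

\begin{proof}
Given an orbit $O$ of cells of $\bC$, let $\sigma_H$ be the sum of the cells in $O^H$, and put $\sigma=\sigma_1$. If $b$ is a cell fixed by $H$, then the function $y\mapsto\langle\bd y,b\rangle$ is constant on the $H$-orbits in $O$. The nontrivial $H$-orbits have size divisible by $p$, so
\begin{equation}\label{eqn:count}
\langle\bd\sigma_H,b\rangle=\langle\bd\sigma,b\rangle .
\end{equation}
Since $\bd\sigma_H$ lies in $\bC[H]$, it vanishes whenever $\bd\sigma$ does. Thus, if $\bd\sigma=0$ for every orbit, we can take $\bD=\bC$.

Otherwise, choose an orbit $O$ and a cell $b$ with $\langle\bd\sigma,b\rangle\neq0$, and let $O'$ be the orbit of $b$. By \eqref{eqn:count} with $H=G_b$, the group $G_b$ fixes a cell of $O$. On the other hand, $b$ occurs in $\bd y$ for some $y\in O$, so $G_y\leq G_b$. Comparing orders gives $G_y=G_b$, and hence $O\cong O'$ as $G$-sets.

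Let $f\colon kO\to kO'$ be $\bd$ followed by the coordinate projection. As $f(\sigma)\neq0$, Lemma \ref{lem:socle} shows that $f$ is injective. It maps $k[O^H]$ into $k[(O')^H]$ for every $H$, and it does so bijectively because the dimensions agree. Let $R$ be the set of cells outside $O\cup O'$. It follows that, as vector spaces,
$$\bC[H]=S_H\oplus k[R^H],\qquad\text{where}\quad S_H=k[O^H]\oplus\bd\, k[O^H],$$
and that $S_H$ is an acyclic subcomplex. So the complex of $kG$-modules $\bC/S_1$ has $R$ as a basis, and the span of $R^H$ in it is a subcomplex, namely the image of $\bC[H]$. This image is isomorphic to $\bC[H]/S_H$, which has the same homology as $\bC[H]$. Thus $\bC/S_1$ is a cell complex satisfying (i), with fewer cells than $\bC$. Induction on the number of cells gives $\bD$.

Finally, apply (ii) to the orbit of a cell of top degree in $\bD[H]$. We obtain a nonzero cycle of $\bD[H]$ in its top degree, which cannot be a boundary. If $\bD[H]$ has homology in at most one degree, it therefore has none in lower degrees.
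\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:Proof}

A chain map $f\colon\bB\to\bD$ between cell complexes is called \emph{cellular} if it is $kG$-linear and $f(\bB[H])\subseteq\bD[H]$ for all $H\leq G$.

\begin{lemma}\label{lem:extend}
Let $\bD$ be a tight cell complex, and let $\bA$ be a cell complex with $\dim\bA[H]\leq\dim\bD[H]$ for all $H\leq G$. If $\bB\subseteq\bA$ is a subcomplex spanned by a $G$-stable set of cells, then every cellular map $f\colon\bB\to\bD$ extends to a cellular map $\bA\to\bD$.
\end{lemma}

\begin{proof}
Suppose that $f$ has been extended in degrees below $i$. Take a cell $c$ of degree $i$ outside $\bB$, and put $H=G_c$. Then $f(\bd c)$ is a cycle of $\bD[H]$ of degree $i-1<\dim\bD[H]$, so it equals $\bd z$ for some $z\in\bD[H]$. Since $H$ fixes $z$, we may put $f(gc)=gz$ for $g\in G$. Doing this once for each orbit extends $f$ to degree $i$.
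\end{proof}

Let $\bD$ be a nonzero tight cell complex with $\bD_{-1}=0$, and let $N$ be its top degree. For $0\leq i\leq N$, let
$$V_i=\{\,y',\,y'' : y\text{ is a cell of $\bD$ of degree at least }i\,\}$$
be the disjoint union of two copies of the $G$-set of these cells. Let $\bJ$ be the augmented simplicial chain complex of the join $V_0*\cdots*V_N$. A simplex of the join has at most one vertex in each $V_i$, and we orient it by listing the vertices in order of decreasing $i$. Then $\bJ$ is a cell complex. The set $V_i^H$ is non-empty precisely when $i\leq\dim\bD[H]$, so
\begin{equation}\label{eqn:dim}
\dim\bJ[H]=\dim\bD[H]\qquad\text{for all }H\leq G.
\end{equation}

\begin{proposition}\label{pro:retract}
The complex $\bD$ is a retract of $\bJ$ as a complex of $kG$-modules. Consequently $H_N(\bD)$ is isomorphic to a direct summand of $\Delta(V_N)\otimes\cdots\otimes\Delta(V_0)$.
\end{proposition}

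\begin{proof}
Identify $P_i=kV_i\otimes\cdots\otimes kV_0$ with the span of the simplices that have one vertex in each of $V_0,\dots,V_i$, and put $P_{-1}=\bJ_{-1}=k$. On $P_i$, the boundary is the alternating sum of the maps that apply $\varepsilon$ to one factor. These maps land in different summands of $\bJ_{i-1}$, so the cycles in $P_i$ are exactly $\Delta(V_i)\otimes\cdots\otimes\Delta(V_0)$. Moreover, $\bd(v\otimes z)=z$ for every $v\in V_i$ and every cycle $z\in P_{i-1}$.

Starting from the zero map in degree $-1$, define $\varphi\colon\bD_i\to P_i$ on cells by
$$\varphi(y)=y'\otimes\varphi(\bd y)+(y''-y')\otimes\cdots\otimes(y''-y').$$
By induction on $i$, the chain $\varphi(\bd y)$ is a cycle, so the first term has boundary $\varphi(\bd y)$. The second term is a cycle. Hence $\varphi$ is a chain map. The same induction shows that $\varphi$ is $kG$-linear and that all simplices occurring in $\varphi(y)$ are fixed by $G_y$.

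Consider the simplices $\tau_y=y''\otimes\cdots\otimes y''\in P_i$, one for each cell $y$ of degree $i$. The simplex $\tau_y$ has stabilizer $G_y$ and occurs in $\varphi(y)$ with coefficient $1$. Every other simplex in $\varphi(y)$ has a vertex $y'$, so it is not of the form $\tau_x$ for any cell $x$. We may therefore replace each $\tau_y$ by $\varphi(y)$ in the basis of $\bJ$. The new basis is $G$-stable, and its $H$-fixed members still span $\bJ[H]$.

With this choice of cells, $\varphi$ identifies $\bD$ with a subcomplex of $\bJ$ spanned by cells. By \eqref{eqn:dim} and Lemma \ref{lem:extend}, the identity of $\bD$ extends to a map $\bJ\to\bD$, which is the required retraction. Since $\bJ_N=P_N$ is the top term of $\bJ$, we have $H_N(\bJ)=\Delta(V_N)\otimes\cdots\otimes\Delta(V_0)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:summand} and \ref{thm:main}]
We may assume that $M=\widetilde H_n(X;k)$ is nonzero. Let $\bC$ be the complex of Example \ref{ex:space} with all degrees raised by one. Each $\bC[H]$ has homology in at most one degree. Proposition \ref{pro:cancel} therefore gives a tight complex $\bD$ with $\bD_{-1}=0$, whose top degree is $N=n+1$ and which satisfies $H_N(\bD)\cong M$. By Proposition \ref{pro:retract}, $M$ is a direct summand of
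$$T=\Delta(V_0)\otimes\cdots\otimes\Delta(V_N).$$
Each $V_i$ consists of two copies of a non-empty $G$-set. This proves Theorem \ref{thm:summand}.

By Lemma \ref{lem:Alperin}, $T$ is a capped endo-permutation module, and its class $\sum_i\Omega_{V_i}$ lies in $D^\Omega(G)$. Both $\End_k(M)$ and $\Hom_k(T,M)$ are direct summands of $\End_k(T)$, so they are permutation modules by Lemma \ref{lem:socle}. Thus $M$ is an endo-permutation module compatible with $T$. This proves Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The hypotheses on $G$ and $k$ play no part in Lemma \ref{lem:extend} or Proposition \ref{pro:retract}. For tight complexes, the direct summand statement holds for every finite group and every field.
\end{remark}

\section{The class of a capped Moore $G$-space}\label{sect:Class}

Following \cite{Yalcin}, a Moore $G$-space $X$ is called \emph{capped} if $\widetilde H_*(X^G;k)\neq0$, and $\Dim X$ denotes the function $H\mapsto\un n(H)+1$. For a finite $G$-set $V$, let $\omega_V(H)$ be $1$ if $V^H\neq\emptyset$ and $0$ otherwise. Bouc \cite[Theorem 1.7]{Bouc-Remark} proved that there is a homomorphism $\Psi$, from the group of integer-valued functions on conjugacy classes of subgroups to $D^\Omega(G)$, such that $\Psi(\omega_V)=\Omega_V$ for every finite $G$-set $V$. We use this result only to put the formula below in the form given in \cite[Proposition 5.7]{Yalcin}.

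\begin{proposition}
Let $X$ be a finite capped $\un n$-Moore $G$-space over $k$, and put $n=\un n(1)$. Then $M=\widetilde H_n(X;k)$ is capped. With the $G$-sets $V_i$ of Section \ref{sect:Proof}, we have
$$\Dim X=\sum_{i=1}^{n+1}\omega_{V_i}\qquad\text{and}\qquad [M]=\sum_{i=1}^{n+1}\Omega_{V_i}=\Psi(\Dim X).$$
\end{proposition}

\begin{proof}
Let $\bD$ be the tight complex obtained from the shifted chain complex of $X$ by Proposition \ref{pro:cancel}. Since $X$ is capped, $\bD[G]\neq0$, and so $\bD[H]\neq0$ for every $H$. Hence $\dim\bD[H]=\un n(H)+1$. This gives the formula for $\Dim X$, because $V_i^H\neq\emptyset$ precisely when $i\leq\dim\bD[H]$.

Choose a $G$-fixed cell $y$ of the largest possible degree $m$. It is a cycle by Proposition \ref{pro:cancel}(ii). On the subcomplex spanned by the cells of degree at most $m$, define a cellular map $e$ by sending $y$ to itself and every other cell to zero. By Lemma \ref{lem:extend}, $e$ extends to a cellular map $\bD\to\bD$. The diagonal entries $\langle e(c),c\rangle$ are constant on orbits, so only the $G$-fixed cells contribute to the traces of $e$ on the modules $\bD_i$. These cells all have degree at most $m$. The Hopf trace formula now gives
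$$(-1)^{n+1}\tr(e\mid M)=\sum_i(-1)^i\tr(e\mid\bD_i)=(-1)^m\neq0,$$
so $M$ is capped.

Since $M$ is compatible with $T$, we obtain $[M]=\sum_{i=0}^{n+1}\Omega_{V_i}$. The set $V_0$ has a fixed point, so $\Delta(V_0)$ is a permutation module and $\Omega_{V_0}=0$. Applying $\Psi$ to the formula for $\Dim X$ gives the last equality.
\end{proof}

\end{document}
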